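# Equations and syzygies of the Feigin–Odesskii characteristic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Kanda and Smith proved that the characteristic variety $X_{n/k}\subset\mathbb P^{n-1}$ of the elliptic algebra $Q_{n,k}(E,\tau)$ is an embedded copy of $E^g/\Sigma_{n/k}$. We prove that this embedding is always projectively normal, with ideal generated by quadrics and cubics. We determine exactly when it has property $N_p$. We also show that $Q_{n,k}(E,\tau)$ always maps onto the twisted homogeneous coordinate ring of $X_{n/k}$. That ring is Koszul if and only if no entry of the negative continued fraction of $n/k$ equals $3$.

## 1. Introduction

### Setting

Let $E$ be a complex elliptic curve and let $n>k\ge1$ be coprime. Write
$$n/k=[n_1,\dots,n_g]=n_1-1/(n_2-1/(\cdots-1/n_g)),\qquad n_i\ge 2 .$$
Put $z_0=z_{g+1}=0$. Feigin and Odesskii's line bundle $\mathcal L_{n/k}$ on $E^g$ is given by the divisor
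$$\sum_{i=1}^{g+1}\{z_i=z_{i-1}\}+\sum_{i=1}^g(n_i-2)\{z_i=0\}.\tag{1}$$
Let $\Sigma$ be the group generated by the involutions $z_i\mapsto z_{i-1}-z_i+z_{i+1}$ for which $n_i=2$. Then $\mathcal L_{n/k}$ descends to an ample line bundle $L$ on $X=E^g/\Sigma$, and $H^0(X,L)=H^0(E^g,\mathcal L_{n/k})$ has dimension $n$ [CKS1]. The characteristic variety $X_{n/k}$ is the image of $X$ in $\mathbb P^{n-1}$.

A *translation* of $X$ is an automorphism $\sigma$ induced by translation by a $\Sigma$-fixed point of $E^g$. It defines the twisted homogeneous coordinate ring
$$B(X,\sigma,L)=\bigoplus_{m\ge0}H^0\big(X,L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{m-1})^*L\big).$$
Each $\tau\in E$ determines a translation $\sigma_\tau$ and a homomorphism $\Psi:Q_{n,k}(E,\tau)\to B(X,\sigma_\tau,L)$ that is bijective in degree one [CKS1, CKS2].

Property $N_p$ means that the Koszul cohomology groups $K_{i,j}(X,L)$ vanish for $i\le p$ and $j\ge2$. Thus $N_0$ is projective normality, $N_1$ adds generation of the ideal by quadrics, and $N_2$ adds linearity of their syzygies.

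### Previous results

The main theorem of [CKS1] is that $L$ is very ample, so that $X_{n/k}\cong X$.

The strongest refinement I know is [CKS2, Theorem 1.1]. It proves that $\Psi$ is onto, and that its target has relations of degree at most $3$, for two families:

* all $n_i\ge3$, where $X=E^g$;
* $n/k=[m,2,\dots,2]$ or $[2,\dots,2,m]$ with $m\ge 3$, where $X=S^gE$.

For $\sigma=\mathrm{id}$, general theorems say more about these two families. Park's theorem on scrolls [Pa] gives $N_p$ for the second family when $m\ge p+3$. The case $S^2E$, including its Koszul property, falls under the work of Gallego and Purnaprajna [GP]. For the first family, $N_p$ for $\min n_i\ge p+3$ can be extracted from the work of Caucci [Ca] and Ito [It] on basepoint-freeness thresholds. Related results concern projective bundles over abelian varieties [JT] and other polarizations of symmetric products [NW]. To my knowledge, even projective normality was not known for general $(n,k)$.

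### New results

**Theorem A.** *Let $E$ and $(n,k)$ be arbitrary, let $\sigma$ be any translation of $X$, and put $B=B(X,\sigma,L)$.*

1. *$B$ is generated in degree $1$, and its relations are generated in degrees at most $3$. More generally, $\operatorname{Tor}^B_i(\mathbb C,\mathbb C)_m=0$ for $m\ge 2i>0$.*
2. *$B$ is Koszul $\iff$ $B$ is quadratic $\iff$ no $n_i$ equals $3$.*

Put $\nu=\min\{n_i:n_i\ge3\}$, with $\nu=\infty$ if all $n_i=2$. A *run* is a maximal nonempty sequence of consecutive $2$'s in $(n_1,\dots,n_g)$.

**Theorem B.** *For all $E$ and $(n,k)$, the bundle $L$ embeds $X$ as a projectively normal variety whose homogeneous ideal is generated by quadrics and cubics. Moreover:*

* *if there is at most one run, or exactly two runs of which at least one has length $1$, then $N_p$ holds if and only if $p\le\nu-3$;*
* *otherwise, $N_p$ holds if and only if $p\le\min(\nu-3,\,3)$.*

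Since $Q_{n,k}(E,\tau)$ is a quadratic algebra, Theorem A immediately gives the following.

**Corollary C.** *The map $\Psi$ is always surjective. Its kernel is generated in degrees $2$ and $3$. It is generated in degree $2$ if and only if no $n_i$ equals $3$.*

Theorem A(1) removes the restrictions on $(n,k)$ in [CKS2]. Theorems A(2) and B go beyond that paper within its two families as well. Very ampleness is a consequence of our proof, not an input.

We study the ideal of a chain of diagonals in $X^m$, a classical approach to the Koszul property [IM]. The new step is to filter each diagonal in an order that depends on the graded piece chosen at the previous diagonal. Only one kind of complicated direct image then occurs, and Lemma 3.2 controls it. What remains is the positivity of explicit real quadratic forms.

## 2. Bundles bounded below by quadratic forms

A map between powers of $E$ is *linear* if it is given by an integer matrix. We use the same letters for linear coordinates on $E^\alpha$ and on $\mathbb R^\alpha$.

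A line bundle on $E^\alpha$ *has form* $F$, a real quadratic form on $\mathbb R^\alpha$, if its Appell–Humbert form is the Hermitian extension of $F$. We normalize so that $\mathcal O_E((0))$ has form $x^2$. Forms add under tensor product and are compatible with linear pullback.

We use the Mumford–Kempf vanishing theorem [BL, Theorem 3.4.5]: if the form of a line bundle $M$ is positive definite on a subspace of codimension $d$, then $H^i(M)=0$ for $i>d$.

**Definition.** For $\mathcal F\in D^b(E^\alpha)$, write $\mathcal F\succeq F$ if $\mathcal F$ is a direct summand of $R\mathrm{pr}_{1*}M$ for a line bundle $M$ on some $E^\alpha\times E^\beta$ whose form $G(y,w)$ satisfies
$$G(y,w)\ge F(y),\qquad G(0,w)\text{ is positive definite}.\tag{2}$$

**Lemma 2.1.**

1. If $\mathcal F\succeq F$, then $\mathcal F$ is a vector bundle in degree $0$.
2. The relation $\succeq$ is preserved by direct summands, twists by $\operatorname{Pic}^0$ and linear pullbacks. It is additive under tensor products.
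3. If $\mathcal F\succeq G$ on $E^\alpha\times E^\beta$ and (2) holds, then $R\mathrm{pr}_{1*}\mathcal F\succeq F$.
4. If $\mathcal F\succeq F$ and $F$ is positive definite on a subspace $W$ of codimension $d$, then $H^i(\mathcal F)=0$ for $i>d$.

*Proof.* The bundle $M$ in the definition is ample on the fibres of $\mathrm{pr}_1$. So parts 1 and 2 follow from base change and the Künneth formula.

In part 4, the form $G$ of $M$ is positive definite on $W\times\mathbb R^\beta$: use the first condition in (2) when $y\ne0$ and the second when $y=0$. Now apply Mumford–Kempf. The same positivity argument shows that a line bundle witnessing the hypothesis of part 3 also witnesses its conclusion. ∎

## 3. Symmetric powers of $E$

Fix $a\ge1$. Let $P=P_a=S^aE$ be the variety of effective divisors of degree $a$, and let $s:P\to E$ be the sum map. Put $H(x)=\{D:x\in D\}$ and $\mathcal O(1)=\mathcal O(H(0))$. Then $P$ is the projectivization of the rank $a$ bundle $V=V_a=s_*\mathcal O(1)$. Write $\Omega^i=\Omega^i_{P/E}$.

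The bundle $\mathcal O(1)$ is a summand of the direct image of its pullback to $E^a$. That pullback has form $\sum x_l^2\ge(\sum x_l)^2/a$. Hence, with $w$ the coordinate on $E$,
$$V\succeq w^2/a,\qquad \operatorname{Sym}^bV\succeq bw^2/a,\qquad \Lambda^bV\succeq bw^2/a.\tag{3}$$

Let $Z\subset E\times P$ be the universal divisor. The bundles $\mathcal O(Z)$ and $\mathcal O(1)$ agree on the fibres of $1\times s$, so
$$\mathcal O(Z)=\mathcal O(1)\otimes(1\times s)^*\mathcal N\tag{4}$$
for a line bundle $\mathcal N$ on $E^2$. Pulling back to $E\times E^a$, with $w=\sum x_l$, shows that $\mathcal N$ has form
$$\sum(x-x_l)^2-\sum x_l^2=ax^2-2xw .$$
We write $\mathcal N(x,w)$ for the pullback of $\mathcal N$ along a pair of maps $x,w$ to $E$. By the displayed formula, $x\mapsto\mathcal N(x,\cdot)$ is an isomorphism $E\to\operatorname{Pic}^0E$.

Let $P^{[q]}$ be the $q$-fold fibre product of $P$ over $E$. On it, let $\mathcal C_q$ be the tensor product of $\mathcal O(1,\dots,1)$ with the ideals of the $q-1$ diagonals between consecutive factors.

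**Lemma 3.1.** The derived direct image of $\mathcal C_q$ on the first factor $P$ is $\Omega^{q-1}(q)$. Its derived direct image on $E$ is $\Lambda^qV$.

*Proof.* The Euler sequence gives
$$0\to\Omega^q(q)\to s^*\Lambda^qV\to\Omega^{q-1}(q)\to0,$$
and Bott's formula gives $Rs_*\Omega^q(q)=0$. Hence $Rs_*\Omega^{q-1}(q)=\Lambda^qV$, and the surjection above is evaluation.

The lemma is clear for $q=1$. If it holds for $q$, then the direct image of $\mathcal C_{q+1}$ on the first factor is $\mathcal O(1)\otimes[s^*\Lambda^qV\to\Omega^{q-1}(q)]\simeq\Omega^q(q+1)$. ∎

For $b,q\ge1$, define an object on $E^2$, with coordinates $(w,w')$, by
$$\mathcal K_{b,q}=R(s\times s)_*\big(I_{\Delta_P}\otimes(\mathcal O(b)\boxtimes\Omega^{q-1}(q))\big).$$
Here $\Delta_P$ is the diagonal of the absolute product $P\times P$.

**Lemma 3.2.**
$$\mathcal K_{b,q}\ \succeq\ \frac{(bw+qw')^2}{a(b+q)}-\frac{q}{b+q}(w'-w)^2 .$$

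*Proof.* We may assume $q\le a$, since otherwise $\mathcal K_{b,q}=0$.

*Step 1: resolving the diagonal.* Let $\mathcal T$ be the rank $a$ bundle on $P\times P$ with fibre $H^0(\mathcal O(D')|_D)$ at $(D,D')$. Its canonical section has zero scheme $\{D\subset D'\}=\Delta_P$, of codimension $a$. So the Koszul complex with terms $\Lambda^i\mathcal T^\vee$ in degree $1-i$, for $1\le i\le a$, resolves $I_{\Delta_P}$.

The finite flat map $Z\to P$ has dualizing sheaf $\mathcal O(Z)|_Z$, because $\omega_E$ is trivial. Duality and (4) give
$$\mathcal T^\vee=\mathcal O(1,-1)\otimes(1\times s)^*\mathcal U .$$
Here $\mathcal U$ is the direct image under $Z\times E\to P\times E$ of the line bundle
$$\mathcal R=\mathcal N(x,s(D))\otimes\mathcal N(x,w')^{-1}.$$

For $1\le i\le a$, Bott's formula on $\mathbb P^{a-1}$ gives $Rs_*\Omega^{q-1}(q-i)=0$ unless $i=q$. For $i=q$ it gives $\mathcal O_E$ in degree $q-1$. Pushing the Koszul complex forward along $1\times s$ therefore leaves a single term, in degree $0$, and
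$$\mathcal K_{b,q}=R(s\times1)_*\big(\mathcal O(b+q)\otimes\Lambda^q\mathcal U\big).$$

*Step 2: passing to a line bundle.* Let $\phi:E^a\times E\to P\times E$ be the quotient map. Let $\mathcal R_l$ be the pullback of $\mathcal R$ obtained by setting $x=x_l$. It has form $2x_l(w'-w)$, where $w=\sum x_l$. There is a map
$$\Lambda^q\mathcal U\to\phi_*(\mathcal R_1\otimes\dots\otimes\mathcal R_q),\qquad f_1\wedge\dots\wedge f_q\mapsto\det\big(f_i(x_l)\big)_{i,l\le q}.$$
I claim it is an isomorphism onto the direct summand that is alternating in $x_1,\dots,x_q$ and symmetric in $x_{q+1},\dots,x_a$.

This can be checked analytically near a point $(D,w')$. Trivialize $\mathcal R$ near the finite fibre over that point, and choose an injective holomorphic coordinate $\zeta$ near $\operatorname{Supp}D$. Then $\mathcal U$ has basis $1,\zeta,\dots,\zeta^{a-1}$. Up to sign, the induced basis of $\Lambda^q\mathcal U$ maps to the Vandermonde determinant in $\zeta_1,\dots,\zeta_q$ multiplied by the Schur polynomials $s_\lambda(\zeta_1,\dots,\zeta_q)$, where $\lambda$ fits in a $q\times(a-q)$ rectangle. These Schur polynomials are the standard basis of the $\mathfrak S_q\times\mathfrak S_{a-q}$-invariants over the $\mathfrak S_a$-invariants. This proves the claim.

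*Step 3: the inequality.* Thus $\mathcal K_{b,q}$ is a summand of the direct image, along $(w,w'):E^a\times E\to E^2$, of a line bundle with form
$$G=(b+q)\sum_{l\le a}x_l^2+2(w'-w)\sum_{l\le q}x_l .$$
The map $(w,w')$ is a projection after an integral change of coordinates, and $G$ is positive definite on its kernel. Put $x_l'=x_l+(w'-w)/(b+q)$ for $l\le q$, and $x'_l=x_l$ otherwise. Then
$$G=(b+q)\sum x_l'^2-\frac q{b+q}(w'-w)^2,\qquad \sum x_l'=\frac{bw+qw'}{b+q}.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

## 4. A vanishing theorem for chains of diagonals

### 4.1. The variety $X$

Let $t_1<\dots<t_{r-1}$ be the indices $t$ with $n_t\ge3$, and put $t_0=0$ and $t_r=g+1$. Set $a_j=t_j-t_{j-1}$ for $1\le j\le r$, and $c_j=n_{t_j}-2$ for $1\le j<r$. The nonzero numbers $a_j-1$ are the lengths of the runs.

The coordinates $x_i=z_i-z_{i-1}$ identify $E^g$ with $\{\sum x_i=0\}\subset E^{g+1}$, and $\Sigma$ with $\prod\mathfrak S_{a_j}$. Hence
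$$X=\Big\{(D_1,\dots,D_r)\in\prod P_{a_j}\ :\ \sum s(D_j)=0\Big\}.$$
We call $1,\dots,r$ the *blocks*.

If $r=1$, then $(X,L)=(\mathbb P^{n-1},\mathcal O(1))$ and $B$ is a twist of a polynomial ring, so both theorems hold. From now on assume $r\ge2$, and put $c=\min c_j=\nu-2\ge1$.

Put $s_j=s(D_j)$ and $y_j=s_1+\dots+s_j=z_{t_j}$, so that $y_0=y_r=0$. The map
$$\pi=(y_1,\dots,y_{r-1}):X\to A=E^{r-1}$$
is a fibre product of projective bundles. By (1),
$$L=\mathcal O(1,\dots,1)\otimes\pi^*\Theta,\qquad \Theta=\mathcal O(c_1(0))\boxtimes\dots\boxtimes\mathcal O(c_{r-1}(0)).$$

A *twist* of $L$ is a bundle $L\otimes\pi^*\xi$ with $\xi\in\operatorname{Pic}^0A$. Write $|y|^2=\sum y_j^2$. By (3), a tensor product $L'$ of $h\ge1$ twists satisfies
$$R\pi_*L'\succeq h\delta,\qquad \delta=c|y|^2+\sum_j s_j^2/a_j .\tag{5}$$
In particular $H^{>0}(X,L')=0$. Note that $\delta-c|y|^2$ is positive definite.

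On $X^m$ put $\mathcal J_m=\bigotimes_{i=1}^{m-1}\mathrm{pr}_{i,i+1}^*I_{\Delta_X}$.

**Theorem 4.1.** *Let $L_1,\dots,L_m$ be twists of $L$. Then*
$$H^d\big(X^m,\mathcal J_m\otimes(L_1\boxtimes\dots\boxtimes L_m)\big)=0$$
*for $d>(m-1)/2$. If $c\ge2$, this holds for all $d>0$.*

### 4.2. The filtration

For a block $e$, let $<_e$ be the total order
$$1,\ 2,\ \dots,\ e-1,\ r,\ r-1,\ \dots,\ e+1,\ e .$$
Let $Y_{e,j}\subset X\times X$ be defined by $D_l=D'_l$ for all $l<_ej$. Let $\mathcal G_{e,j}\subset\mathcal O_{Y_{e,j}}$ be the ideal of the further condition $D_j=D_j'$. For each fixed $e$, the sheaves $\mathcal G_{e,j}$ are the graded pieces of a filtration of $I_{\Delta_X}$. They are of two kinds.

* If $j\ne e$, the map $(D_j,D_j'):Y_{e,j}\to P_{a_j}\times P_{a_j}$ is smooth, since block $e$ absorbs the conditions on the sums. The sheaf $\mathcal G_{e,j}$ is the pullback of the ideal of the diagonal.
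* If $j=e$, then $s(D_e)=s(D_e')$ on $Y_{e,e}$. The sheaf $\mathcal G_{e,e}$ is the pullback of the ideal of the diagonal along the smooth map $Y_{e,e}\to P_{a_e}\times_EP_{a_e}$.

All the $Y_{e,j}$ and $\Delta_X$ are smooth over both factors $X$. So $I_{\Delta_X}$ and the $\mathcal G_{e,j}$ are flat over both factors. Consequently, tensor products of such sheaves along a chain are exact in each argument and agree with the derived tensor products.

Filter the first factor of $\mathcal J_m$ using $e=j_0:=r$. On the graded piece with index $j_1$, filter the second factor using $e=j_1$, and continue in this way. This gives a filtration of $\mathcal J_m$ with graded pieces
$$\mathcal G_{\mathbf j}=\bigotimes_{i=1}^{m-1}\mathrm{pr}^*_{i,i+1}\mathcal G_{j_{i-1},j_i},\qquad \mathbf j=(j_1,\dots,j_{m-1})\in\{1,\dots,r\}^{m-1}.$$

Fix $\mathbf j$. A superscript $(i)$ refers to position $i$ in $X^m$ or $A^m$, and *step* $i$ joins positions $i$ and $i+1$. Call step $i$ a *jump* if $j_i\ne j_{i-1}$, and a *rest* otherwise.

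The sheaf $\mathcal G_{\mathbf j}$ lives on $Y_{\mathbf j}=\bigcap_i\mathrm{pr}_{i,i+1}^{-1}Y_{j_{i-1},j_i}$. Let $T_{\mathbf j}\subset A^m$ be the image of $Y_{\mathbf j}$. With $e=j_{i-1}$ and $j=j_i$, step $i$ imposes on $T_{\mathbf j}$ the equations $y_l^{(i)}=y_l^{(i+1)}$ for the following $l$:

* all $l<j$, if $j<e$;
* all $l<e$ and all $l\ge j$, if $j\ge e$.

So $T_{\mathbf j}$ is a power of $E$, and $y^{(i)}=y^{(i+1)}$ at a rest.

At a jump $i$, put $(\kappa_i,j_i')=(j,j+1)$ if $j<e$, and $(\kappa_i,j'_i)=(j-1,j-1)$ if $j>e$. Write $v_i=y^{(i)}_{\kappa_i}$ and $v_i'=y^{(i+1)}_{\kappa_i}$. Then on $T_{\mathbf j}$,
$$s_j^{(i+1)}-s_j^{(i)}=\pm(v_i'-v_i),\qquad \{j,j_i'\}=\{\kappa_i,\kappa_i+1\},\qquad j<_ej_i' .\tag{6}$$
Define $q_i\ge1$ so that $i+q_i$ is the next jump, or $i+q_i=m$ if there is none. Then $y^{(i+1)}=\dots=y^{(i+q_i)}$.

Say that step $i$ *links* block $l$ if $l\le_{j_{i-1}}j_i$. An *$l$-string* is a maximal interval $\Gamma\subset\{1,\dots,m\}$, possibly a single position, all of whose internal steps link $l$.

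**Proposition 4.2.** The derived direct image of $\mathcal G_{\mathbf j}\otimes(L_1\boxtimes\dots\boxtimes L_m)$ under $Y_{\mathbf j}\to T_{\mathbf j}$ is $\succeq F_{\mathbf j}$, where
$$F_{\mathbf j}=c\sum_{u=1}^m|y^{(u)}|^2-\sum_{\text{jumps }i}\frac{q_i}{q_i+1}(v_i'-v_i)^2+\sum_{l=1}^r\ \sum_{l\text{-strings }\Gamma}\frac{1}{a_l|\Gamma|}\Big(\sum_{u\in\Gamma}s_l^{(u)}\Big)^2 .$$

*Proof.* Fix a block $l$. Label a step $i$ that links $l$ by

* $\mathsf I$ if $l\ne j_i$,
* $\mathsf J$ if $l=j_i$ and $i$ is a jump,
* $\mathsf R$ if $l=j_i$ and $i$ is a rest.

After a $\mathsf J$ or an $\mathsf R$, block $l$ is last in the order used at the next step. So the next step is either an $\mathsf R$ or does not link $l$. Also, an $\mathsf R$ at a step $i>1$ is preceded by a $\mathsf J$ or an $\mathsf R$. Hence every string has one of the shapes
$$\mathsf I^{b-1},\qquad \mathsf R^{q-1},\qquad \mathsf I^{b-1}\mathsf J\,\mathsf R^{q-1}\qquad(b,q\ge1).$$
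Strings of the third shape correspond bijectively to jumps $i$, and they have $q=q_i$.

The variety $Y_{\mathbf j}$ is a fibre product over $T_{\mathbf j}$, with one factor for each block $l$ and each $l$-string. With $P=P_{a_l}$, the factors for the three shapes are base changes of
$$P\to E,\qquad P^{[q]}\to E,\qquad P\times P^{[q]}\to E^2 .$$
Up to a line bundle from $T_{\mathbf j}$, our sheaf is the derived tensor product of the corresponding pullbacks of
$$\mathcal O(b),\qquad \mathcal C_q,\qquad \mathrm{pr}_{12}^*I_{\Delta_P}\otimes(\mathcal O(b)\boxtimes\mathcal C_q).$$
By Lemma 3.1 and the projection formula, their derived direct images are $\operatorname{Sym}^bV$, $\Lambda^qV$ and $\mathcal K_{b,q}$. The line bundle from $T_{\mathbf j}$ has form at least $c\sum_u|y^{(u)}|^2$.

Now apply base change and the Künneth formula, followed by (3), Lemma 3.2, (6) and the inequality $q/(b+q)\le q/(q+1)$. ∎

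### 4.3. Positivity

For a jump $i$, consider the interval of positions $[i,i+q_i]$. On $T_{\mathbf j}$ we have the identity
$$\Phi_i:=\sum_{u=i}^{i+q_i}|y^{(u)}|^2-\frac{q_i}{q_i+1}(v_i'-v_i)^2=\sum_{u=i}^{i+q_i}\sum_{l\ne\kappa_i}\big(y_l^{(u)}\big)^2+\frac{(v_i+q_iv_i')^2}{q_i+1}.\tag{7}$$
So $\Phi_i\ge0$. If $\Phi_i=0$ and $v_i=0$, then $y^{(u)}=0$ on the whole interval.

*Proof of Theorem 4.1.* We apply Lemma 2.1(4) to each $F_{\mathbf j}$. If there are no jumps, $F_{\mathbf j}$ is positive definite. Otherwise let $i_1<i_2<\cdots$ be the jumps. Their intervals are $[i_1,i_2],[i_2,i_3],\dots$, and the last one ends at $m$.

Suppose $c\ge2$. Each position lies in at most two intervals, and each position $u\le i_1$ lies in at most one. Thus
$$F_{\mathbf j}\ge\sum_{u\le i_1}|y^{(u)}|^2+\Phi_{i_1}+\Phi_{i_2}+\cdots .$$
If the right side vanishes, then $y^{(u)}=0$ for $u\le i_1$. By (7), the vanishing then propagates through the successive intervals. So $F_{\mathbf j}$ is positive definite.

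For arbitrary $c\ge1$, restrict to the subspace $W$ on which $v_i=v_i'$ for $i=i_2,i_4,\dots$. Its codimension is at most $(m-1)/2$. The intervals of the remaining jumps $i_1,i_3,\dots$ are disjoint. Hence on $W$ the form $F_{\mathbf j}$ is at least the sum of the following nonnegative terms:

* $\Phi_{i_1},\Phi_{i_3},\dots$;
* $|y^{(u)}|^2$ for the positions $u$ outside those intervals;
* the string terms of $F_{\mathbf j}$.

Suppose all these terms vanish at a nonzero vector, and let $i$ be the first position with $y^{(i)}\ne0$. By (7), $i$ is one of $i_1,i_3,\dots$, and the only nonzero coordinate of $y^{(i)}$ is $v_i$. By (6), step $i$ does not link the block $l=j_i'$, so some $l$-string $\Gamma$ ends at position $i$. Then
$$\sum_{u\in\Gamma}s_l^{(u)}=s_l^{(i)}=\pm v_i\ne0,$$
a contradiction. So $F_{\mathbf j}$ is positive definite on $W$. ∎

For Theorem B we need one further estimate.

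**Lemma 4.3.** If $m=3$ and $c\ge2$, then $F_{\mathbf j}-\frac{c(c-2)}{c-1}|y^{(2)}|^2$ is positive definite.

*Proof.* Discard the string terms. What remains is
$$c|y^{(1)}|^2+\frac c{c-1}|y^{(2)}|^2+c|y^{(3)}|^2$$
minus the jump terms.

If step $1$ is a jump and step $2$ is a rest, the single jump term is at most $\sum_u|y^{(u)}|^2$ by (7). All three coefficients above exceed $1$, so the claim holds.

In every other case, each jump has $q_i=1$. The jump terms then total at most $\frac12|y^{(1)}-y^{(2)}|^2+\frac12|y^{(3)}-y^{(2)}|^2$. The claim follows from the identity
$$c|y|^2-\tfrac12|y-y'|^2=(c-\tfrac12)\Big|y+\frac{y'}{2c-1}\Big|^2-\frac{c}{2c-1}|y'|^2$$
and the inequality $\frac c{c-1}>\frac{2c}{2c-1}$. ∎

## 5. Proof of Theorem A

### 5.1. The bar complex

A translation $\sigma$ translates each divisor $D_j$ by a point of $E$, and it covers a translation of $A$. By (4), $\sigma^*L=L\otimes\pi^*\xi$ for some $\xi\in\operatorname{Pic}^0A$. Therefore
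$$L_i:=(\sigma^{i-1})^*L\cong L\otimes\pi^*\xi^{\,i-1}.\tag{8}$$

By flatness, the complex $\bigotimes_i\mathrm{pr}_{i,i+1}^*[\mathcal O\to\mathcal O_{\Delta_X}]$ is a right resolution of $\mathcal J_m$. Tensor it with $L_1\boxtimes\dots\boxtimes L_m$. By (5), its terms have no higher cohomology. The sections of its degree $d$ term are
$$\bigoplus B_{m_1}\otimes\dots\otimes B_{m_{m-d}},$$
summed over the compositions of $m$ into $m-d$ positive parts. The differential is the alternating sum of multiplications. This is the degree $m$ part of the normalized bar complex of $B$. Thus
$$\operatorname{Tor}_i^B(\mathbb C,\mathbb C)_m=H^{m-i}\big(X^m,\mathcal J_m\otimes(L_1\boxtimes\dots\boxtimes L_m)\big).$$

By Theorem 4.1, this group vanishes for $m\ge2i>0$. Since $\operatorname{Tor}_1$ and $\operatorname{Tor}_2$ count minimal generators and relations, part (1) follows. If no $n_i$ equals $3$, then $c\ge2$, the group vanishes for $m\ne i$, and $B$ is Koszul. Koszul algebras are quadratic.

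Now take $\sigma=\mathrm{id}$. The section ring of the ample bundle $L$ is generated in degree $1$, with relations of degree at most $3$. So $L$ is very ample, and the first sentence of Theorem B is proved.

It remains to show that $B$ is not quadratic when $c=1$.

### 5.2. A curve cut out by hyperplanes

**Lemma 5.1.** There is a smooth genus one curve $C\subset X$ of degree $c+2$ such that the sections of $L$ vanishing on $C$ have no other common zero.

*Proof.* Choose $j$ with $c_j=c$. Choose reduced effective divisors $\mathfrak d_l$ on $E$, of degree $a_l-1$ for $l\in\{j,j+1\}$ and of degree $a_l$ for the other blocks. Put
$$C=\{D\in X: D_l\ge\mathfrak d_l\text{ for all }l\},$$
with its reduced structure. The two moving points have constant sum, so $y_j:C\to E$ is an isomorphism. By (1), $\deg L|_C=1+1+c$.

Let $D\in X\setminus C$. There are a block $l$ and a point $x_l\in\mathfrak d_l$ with $x_l\notin D_l$. For each block $i\ne l$, choose a general point $x_i\in E$. Let $H$ be the sum over all blocks $i$ of the pullbacks of $H(x_i)\subset P_{a_i}$. Then $H$ contains $C$ but not $D$. By (4),
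$$L(-H)=\pi^*(\Theta\otimes\eta),\qquad\eta=\bigotimes_i s_i^*\mathcal N(x_i,\cdot)^{-1}.$$

The $s_i$ with $i\ne l$ are coordinates on $A$, so $\eta$ is a general point of $\operatorname{Pic}^0A$. Hence $\Theta\otimes\eta$ is a general translate of the ample effective bundle $\Theta$, and it has a section not vanishing at $\pi(D)$. Multiplying this section by the equation of $H$ gives a section of $L$ that vanishes on $C$ but not at $D$. ∎

### 5.3. Cubic relations are necessary when $c=1$

Now $C$ has degree $3$. By (8), there is a translation $\theta$ of $C$ with $L_i|_C\cong(\theta^{i-1})^*(L|_C)$ for all $i$. Let $\Pi$ be the quadratic algebra with the same generators and quadratic relations as $B(C,\theta,L|_C)$. By [ATV, §6], $\Pi$ is a regular algebra of dimension $3$, so $\dim\Pi_m=\binom{m+2}2$.

Each restriction map $H^0(X,L_i)\to H^0(C,L_i|_C)\cong\mathbb C^3$ is onto, because $L_i$ is very ample and $C$ does not embed in a line. Restriction takes quadratic relations to quadratic relations. So if $B$ were quadratic, restriction would induce linear surjections $B_m\to\Pi_m$. These kill $UB_{m-1}$, where $U=H^0(I_C\otimes L)$.

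By Lemma 5.1, the image of $U\otimes\mathcal O_X\to L$ is $I_{C'}\otimes L$ for a one-dimensional scheme $C'$. Fujita's vanishing theorem [Laz, Theorem 1.4.35] says that a fixed coherent sheaf, tensored with $L^m$ and any nef line bundle, has no higher cohomology once $m$ is large. Apply it to the kernel of $U\otimes\mathcal O_X\to L$ and to $\mathcal O_{C'}$. For $m\gg0$ we obtain $UB_{m-1}=H^0(I_{C'}\otimes L_1\otimes\dots\otimes L_m)$, and hence
$$\binom{m+2}2\le\dim B_m/UB_{m-1}\le\chi(C',L^m)=O(m).$$
This contradiction completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

The fibre of $\pi$, polarized by $L$, is the Segre variety $\mathsf S=\prod_j\mathbb P^{a_j-1}$. Its syzygies are known.

* If $\mathsf S$ is a projective space (possibly a point) or $\mathbb P^1\times\mathbb P^b$, it has minimal degree and satisfies every $N_p$.
* Otherwise it satisfies $N_p$ exactly for $p\le3$. This is due to Lascoux and Pragacz–Weyman for two factors, and to Rubei for three or more; see [Ru].

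Since $\nu-3=c-1$, it remains to prove:
$$X\text{ satisfies }N_p\iff p\le c-1\text{ and }\mathsf S\text{ satisfies }N_p.\tag{9}$$

### 6.1. Failure of $N_c$

By Lemma 5.1, the linear span of $C$ meets $X$ set-theoretically in $C$. This span has dimension at most $c+1$. A general hyperplane in it has dimension at most $c$, and it meets $X$ in a finite scheme of length at least $c+2$.

By [EGHP, Theorem 1.1], if $N_p$ holds with $p\ge1$, then every finite intersection of $X$ with a linear space of dimension at most $p$ has length at most $p+1$. So $N_c$ fails.

This proves (9) for $c=1$. From now on assume $c\ge2$.

### 6.2. Kernel bundles

Put $\mathcal E=\pi_*L$, so that $\mathcal E\succeq\delta$. For a globally generated bundle $\mathcal F$, let $M_{\mathcal F}$ be the kernel of its evaluation map.

**Lemma 6.1.** The bundle $\mathcal E$ is globally generated, and $M_{\mathcal E}$ has a filtration with graded pieces $\mathcal M_l\succeq-\frac c{c-1}y_l^2$ for $1\le l\le r-1$.

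*Proof.* The evaluation complex of $\mathcal E$ is $R\mathrm{pr}_{1*}(I_{\Delta_A}\otimes\mathrm{pr}_2^*\mathcal E)$. The ideal $I_{\Delta_A}$ has a filtration whose $l$-th piece is $\mathcal O(-\{y_l=y_l'\})$ on the subvariety $\{y_i=y_i'\text{ for }i<l\}$.

After tensoring with $\mathrm{pr}_2^*\mathcal E$, this piece is $\succeq c|y'|^2-(y_l-y_l')^2$. This form is positive definite on $y=0$, and it is at least $-\frac c{c-1}y_l^2$. By Lemma 2.1(1) and (3), the direct image of each piece is a vector bundle in degree $0$ with the stated bound. Both claims follow. ∎

Following Butler [Bu] and Park [Pa], we use the exact sequence
$$0\to\pi^*M_{\mathcal E}\to M_L\to M'\to0,\qquad M'=\ker(\pi^*\mathcal E\to L).\tag{10}$$

For $v\ge0$ and $h\ge1$, put $\mathcal H^i_{v,h}=R^i\pi_*(\Lambda^vM'\otimes L^h)$. This is the $i$-th cohomology of the Koszul complex
$$\Lambda^v\mathcal E\otimes\pi_*L^h\to\Lambda^{v-1}\mathcal E\otimes\pi_*L^{h+1}\to\dots\to\pi_*L^{h+v}.$$
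The complex is associated, through the bundles $s_j^*V_{a_j}$ and $\Theta$, with a complex of representations of $\prod GL_{a_j}\times\mathbb G_m$. Each term is a quotient of the representation giving $\mathcal E^{\otimes(v+h)}$. By complete reducibility, $\mathcal H^i_{v,h}$ is a direct summand of $\mathcal E^{\otimes(v+h)}$. Hence
$$\mathcal H^i_{v,h}\text{ is globally generated, and }\mathcal H^i_{v,h}\succeq(v+h)\delta.\tag{11}$$
For $i\ge1$, its fibre is $K_{v-i,h+i}(\mathsf S)$.

**Proposition 6.2.** Let $2\le u\le c$ and $h\ge1$, and suppose that $\mathsf S$ satisfies $N_{u-2}$. Then
$$H^1(X,\Lambda^uM_L\otimes L^h)\cong H^0(A,\mathcal H^1_{u,h}).$$

*Proof.* By (10), the bundle $\mathcal P=\Lambda^uM_L\otimes L^h$ has a filtration with graded pieces
$$\mathcal P_d=\pi^*\Lambda^dM_{\mathcal E}\otimes\Lambda^{u-d}M'\otimes L^h,\qquad 0\le d\le u .$$
Here $\mathcal P_u$ is a subbundle and $\mathcal P_0$ is a quotient. By Lemma 6.1 and (11), the bundle $R^i\pi_*\mathcal P_d=\Lambda^dM_{\mathcal E}\otimes\mathcal H^i_{u-d,h}$ is a summand of a bundle filtered by pieces
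$$\succeq\ (u-d+h)\,\delta-\frac c{c-1}\big(y_{l_1}^2+\dots+y_{l_d}^2\big).\tag{12}$$

If $u-d+h\ge2$, this form is positive definite, because $\frac{dc}{c-1}\le\frac{c^2}{c-1}\le2c$. In that case the Leray spectral sequence gives $H^i(\mathcal P_d)=H^0(R^i\pi_*\mathcal P_d)$. For $d,i\ge1$, the hypothesis on $\mathsf S$ gives $\mathcal H^i_{u-d,h}=0$. Therefore:

* $H^1(\mathcal P_0)=H^0(\mathcal H^1_{u,h})$;
* $\mathcal P_d$ has no higher cohomology for $d\ge1$, except possibly when $(d,h)=(u,1)$.

It now suffices to show, for $h=1$, that $H^2(\mathcal P_u)=0$ and that the map $H^1(\mathcal P_u)\to H^1(\mathcal P)$ is zero.

For the first claim, note that $R\pi_*\mathcal P_u=\Lambda^uM_{\mathcal E}\otimes\mathcal E$. The form (12) is positive definite on the hyperplane $y_{l_1}=0$, since $u-1\le c-1$. Lemma 2.1(4) gives $H^2(\mathcal P_u)=0$.

For the second claim, antisymmetrization shows that the inclusion $\mathcal P_u\to\mathcal P$ factors through
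$$\mathcal Q=\pi^*M_{\mathcal E}^{\otimes(u-2)}\otimes M_L\otimes L\otimes M_L .$$
This bundle is the derived direct image, on the middle factor of $X^3$, of
$$\mathcal J_3\otimes L^{\boxtimes3}\otimes\mathrm{pr}_2^*\pi^*M_{\mathcal E}^{\otimes(u-2)}.$$
By Proposition 4.2 and Lemma 6.1, the latter sheaf has a filtration whose pieces have direct images
$$\succeq\ F_{\mathbf j}-\frac{c(u-2)}{c-1}|y^{(2)}|^2$$
on the various $T_{\mathbf j}$. Since $u\le c$, these forms are positive definite by Lemma 4.3. So $H^1(\mathcal Q)=0$, which proves the second claim. ∎

### 6.3. Conclusion

Since $H^1(X,L^h)=0$ for $h\ge1$, we have $K_{p,h+1}(X,L)=H^1(X,\Lambda^{p+1}M_L\otimes L^h)$.

Both $X$ and $\mathsf S$ satisfy $N_0$. Let $1\le p\le c-1$, and suppose both satisfy $N_{p-1}$. Proposition 6.2 identifies $K_{p,h+1}(X,L)$ with the space of sections of $\mathcal H^1_{p+1,h}$. By (11), this is a globally generated bundle, and its fibre is $K_{p,h+1}(\mathsf S)$. Hence
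$$K_{p,h+1}(X,L)=0\iff K_{p,h+1}(\mathsf S)=0\qquad(h\ge1).$$
By induction, for $p\le c-1$ the variety $X$ satisfies $N_p$ exactly when $\mathsf S$ does. Together with §6.1, this proves (9) and Theorem B. ∎
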